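\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\aug}{\mathfrak a}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ext}{\Lambda^2}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\SL}{SL}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Simple closed curves in covers of surfaces, with and without stabilization}
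\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to Y$ be a regular cover of a compact oriented surface with boundary, with finitely generated deck group $G$. We determine which classes in $H_1(X;\Z)$ are represented by an elevation of a simple closed curve, separating or not, once trivially covered handles are added to $Y$. If $G$ is finite and $Y$ has genus at least $4|G|$, the criterion holds with no handles added. For nonseparating curves and a $d$-generator group, one stabilization of genus $d+1$ realizes every class that any stabilization realizes. For finite groups and $d\ge3$, the optimal genus is $d$. These results extend and correct a theorem of Salter.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero homology class on a compact oriented surface is represented by a simple closed curve exactly when it has intersection number one with some class or is, up to sign, a sum of distinct boundary components \cite{MePa}. This paper is about the equivariant form of that statement. Let $f:X\to Y$ be a regular cover with deck group $G$. An \emph{elevation} of a curve $\gamma\subset Y$ is a component of $f^{-1}(\gamma)$. Following Salter \cite{Sal}, we call $v\in H_1(X;\Z)$ \emph{relatively geometric} if it is the class of a compact elevation of an oriented simple closed curve.

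\begin{question}[{\cite[Question 1.2]{Sal}}]\label{q}
Which classes in $H_1(X;\Z)$ are relatively geometric?
\end{question}

Most work in this area concerns the span of these classes, which can be a proper subgroup, even rationally \cite{FH,KS,MP,Klu}. To our knowledge, the strongest result on individual classes is the main theorem of \cite{Sal}. It describes the classes represented by an elevation of a \emph{nonseparating} curve after a \emph{stabilization}, that is, after handles are added to $Y$ and the cover is extended over them. The separating case is left open there, and the proof does not bound the number of handles. A bound slightly larger than the number of generators of $G$ is announced without proof in \cite[Remark 1.3]{Sal}.

We treat all simple closed curves, and for finite $G$ we remove the stabilization in large genus. Throughout, $Y$ is compact, connected and oriented, one of its boundary components has trivial monodromy, and $X$ is connected. A stabilization is \emph{simple} if the new handles are trivially covered, and its \emph{genus} is the number of new handles. The remaining terms are explained after the statements.

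\begin{maintheorem}[All curves, stably]\label{A}
Let $G$ be any finitely generated group. A nonzero class $v\in H_1(X;\Z)$ is relatively geometric on some simple stabilization of $X$ if and only if
\begin{enumerate}
\item $v$ is coherent, and
\item $v$ has a dual graph $\Theta$ for which $\mu_\Theta(v)\in\ext(I_v)_G$ vanishes.
\end{enumerate}
\end{maintheorem}

The version for arbitrary stabilizations is Corollary \ref{cor:all}.

\begin{maintheorem}[No stabilization]\label{B}
Suppose that $G$ is finite and that $Y$ has genus at least $4|G|$. Then a nonzero class $v\in H_1(X;\Z)$ is relatively geometric on $X$ itself if and only if it satisfies the conditions of Theorem \ref{A}.
\end{maintheorem}

In this range Question \ref{q} is therefore answered by a finite computation. For nonseparating curves the criterion simplifies, and few handles are needed even when $G$ is infinite. Let $d(G)$ be the least number of generators of $G$. Let $\gen(G)\le d(G)$ be the least genus of a closed oriented surface whose fundamental group surjects onto $G$.

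\begin{maintheorem}[Nonseparating curves: counting handles]\label{C}
Let $G$ be any finitely generated group.
\begin{enumerate}
\item If $v$ is coherent, $I_v=\Z[G]\zeta$ and $\mu(v)=0$, then $v$ is relatively geometric on the simple stabilization of genus one.
\item A class $v$ is represented by an elevation of a nonseparating simple closed curve on some stabilization if and only if $v$ is coherent, $J_v=\Z[G]\zeta$ and $\mu(v)=0$. A single stabilization of genus $\gen(G)+1$ realizes all such classes.
\item If $G$ is finite, a single stabilization of genus $\max(d(G),3)$ also realizes all such classes.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Sharpness]\label{D}
\leavevmode
\begin{enumerate}
\item The handle in Theorem \ref{C}(1) cannot be omitted, already for $G=\Z$.
\item For every finite group $G$, some $G$-cover carries a class as in Theorem \ref{C}(2) that is not relatively geometric on any stabilization of genus less than $\gen(G)$. For every $d$ there is a finite group with $\gen(G)=d(G)=d$.
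\item For $G$ the closed surface group of genus two, some $G$-cover carries classes $v_1,v_2,\dots$, each relatively geometric on a simple stabilization, such that no stabilization realizes them all. Hence no bound on the genus makes Theorem \ref{B} true for this group.
\end{enumerate}
\end{maintheorem}

Thus, for $d\ge3$, the optimal number of handles for nonseparating curves over all finite groups with $d(G)=d$ is exactly $d$.

\para{The conditions: overview}
Let $C$ be the stabilizer of $v$ in $G$. \emph{Coherence}, which comes from \cite{Sal}, says that $C$ is finite cyclic and is generated by the monodromy of $X\to X/C$ along the class that $v$ covers. Put $\zeta=\sum_{c\in C}c$. Pairing $v$ equivariantly with closed curves gives a left ideal $I_v\subset\Z[G]\zeta$. Pairing it with lifts of based loops gives a possibly larger left ideal $J_v$.

A \emph{dual graph} is a candidate for the graph dual to the preimage of the curve we seek. It is a connected $G$-graph with edge set $G/C$ and cycle space $I_v$, subject to a condition on arcs. The invariant $\mu_\Theta(v)$ is an equivariant self-intersection number, computed from a single loop in $\Theta$. When $\Theta$ has only one vertex we write $\mu(v)$; this case contains the isotropy and parity conditions of \cite{Sal}. For separating curves $\mu_\Theta$ sees strictly more (Example \ref{ex:secondary}).

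\begin{remark}[A correction]
The parity condition of \cite{Sal} counts self-crossings in the double cosets $CgC$ that contain an involution. In fact every double coset $CgC=Cg^{-1}C\neq C$ gives an obstruction. When $|C|$ is even this can be a stronger requirement, and the main theorem of \cite{Sal} fails as stated (Example \ref{ex:parity}). Theorem \ref{C}(2) contains the corrected statement.
\end{remark}

\begin{remark}[What remains open]
For a given finite group, Theorems \ref{C} and \ref{D} locate the optimal number of handles at $\gen(G)$ or $\gen(G)+1$. We do not decide between the two in general. We also do not claim that the bound $4|G|$ is optimal.
\end{remark}

\para{Relationship with earlier work}
We encode $v$ as a homomorphism $\pi_1(Y)\to\Z[G]\rtimes G$. This brings in the handle slides used in the stable classification of surface group epimorphisms by Livingston \cite{Liv} and Dunfield--Thurston \cite{DT}. The invariant $\mu_\Theta$ is a relative of Wall's self-intersection number \cite{Wall}, an analogy already drawn in \cite{Sal}. Correcting a homology class by lifted Dehn twists, as we do for Theorem \ref{C}(1), is also the last step of Salter's proof. The proof of Theorem \ref{B} combines a pigeonhole argument from \cite{DT} with the method and a connectivity theorem of Putman \cite{Put}.

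\para{Organization}
Section \ref{s:prelim} fixes conventions, and Section \ref{s:mu} defines dual graphs and $\mu_\Theta$. Section \ref{s:nec} shows that the conditions are necessary. Section \ref{s:slide} describes the sliding move on which the constructions rest. Sections \ref{s:A}--\ref{s:D} prove Theorems \ref{A}--\ref{D} in order.

\section{Covers, pairings and stabilizations}\label{s:prelim}

\para{Standing assumptions}
The surface $Y$ has a basepoint $*$ on a boundary component $\Delta_0$. The cover is classified by a surjection $\phi:\pi=\pi_1(Y,*)\to G$ with $\phi(\Delta_0)=1$, and $G$ acts on $X$ on the left. Fix a lift $\tilde*$ of $*$, lying on the elevation $\tilde\Delta_0$. For $\alpha\in\pi$, the lift $\tilde\alpha$ runs from $\tilde*$ to $\phi(\alpha)\tilde*$. An \emph{arc} in $X$ is any path with both ends on $\partial X$. Homology has integer coefficients. We put $R=\Z[G]$, with the involution $\bar g=g^{-1}$. For $K\le G$, let $\aug_K$ be the left ideal of $R$ generated by the elements $k-1$ with $k\in K$.

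\subsection{The pairing}
For a cycle or arc $u$ and a class $v\in H_1(X)$, set
\[
\pair{u,v}=\sum_{g\in G}(u,gv)\,g\in R,
\]
where $(\cdot,\cdot)$ is the intersection number. Then $\pair{ru,sv}=r\pair{u,v}\bar s$ for $r,s\in R$. By Lefschetz duality, $v$ is determined by its pairings with arcs. Define left ideals
\[
I_v=\{\pair{u,v}:u\in H_1(X)\}\ \subset\ J_v=\sum_{\alpha\in\pi}R\pair{\tilde\alpha,v}.
\]
The lift of $\alpha\beta$ is $\tilde\alpha$ followed by $\phi(\alpha)\tilde\beta$. Hence
\[
\Phi_v:\pi\to R\rtimes G,\qquad \Phi_v(\alpha)=(\pair{\tilde\alpha,v},\phi(\alpha))
\]
is a homomorphism. Since $H_1(X)$ is the abelianization of $\ker\phi$,
\begin{equation}\label{e:ker}
\Phi_v(\ker\phi)=I_v\times\{1\}.
\end{equation}

\subsection{Coherence}
Let $C\le G$ be finite cyclic, and put $\zeta=\sum_{c\in C}c$ and $P=R\zeta$. We identify $P$ with $\Z[G/C]$ by $g\zeta\leftrightarrow gC$. If $v$ is $C$-invariant, all pairings $\pair{u,v}$ lie in $P$.

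The surface $X$ retracts equivariantly onto a graph with a free action. So transfer is an isomorphism $H_1(X/C)\to H_1(X)^C$. Let $v_C$ be the class that transfers to $v$, and let $\kappa(v)\in C$ be the monodromy of $X\to X/C$ along $v_C$.

\begin{definition}[Coherence {\cite{Sal}}]
A class $v$ is \emph{coherent} if its stabilizer $C$ is finite cyclic and is generated by $\kappa(v)$.
\end{definition}

In the main theorems, $C$ is always the stabilizer of $v$.

\subsection{Stabilization}
Let $Z$ be a closed connected oriented surface with a homomorphism $\pi_1(Z)\to G$. The associated \emph{stabilization} $X^+\to Y^+$ is obtained by attaching a collar to $\Delta_0$ and forming the connected sum with $Z$ inside that collar. This is \cite[Definition 2.3]{Sal}. The collar identifies $\partial X^+$ with $\partial X$. We regard $H_1(X)$ as a submodule of $H_1(X^+)$. It pairs trivially with lifts of loops in $Z$, and the stabilizer of $v$, the element $\kappa(v)$ and the ideal $J_v$ are unchanged.

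A \emph{basic $g$-handle} is a torus $Z$ whose standard generators $\xi,\eta$ have monodromy $g,1$. We write $X^{(n)}\to Y^{(n)}$ for the simple stabilization of genus $n$. Let $x_i,y_i$ be the classes of the lifts of the generators $\xi_i,\eta_i$ of its $i$th handle. There is an orthogonal splitting
\[
H_1(X^{(n)})=H_1(X)\oplus\bigoplus_i(Rx_i\oplus Ry_i),\qquad \pair{x_i,y_i}=1,\quad \pair{x_i,x_i}=\pair{y_i,y_i}=0 .
\]
For $w=v+\bar px+\bar qy\in H_1(X^{(1)})$, with $v\in H_1(X)$ and $p,q\in R$, we get
\begin{equation}\label{e:handle}
\pair{x,w}=q,\qquad \pair{y,w}=-p,\qquad I_w=I_v+Rp+Rq.
\end{equation}

Call a stabilization \emph{full} if $\pi_1(Z)\to G$ is onto. Full stabilizations of genus $\gen(G)$ exist by definition.

\begin{lemma}\label{l:full}
Let $v\in H_1(X)$. On a full stabilization, $I_v$ becomes equal to $J_v$.
\end{lemma}
\begin{proof}
The image of $\Phi_v$ now contains $\{0\}\times G$, so it equals $J_v\rtimes G$. Apply \eqref{e:ker}.
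\end{proof}

\para{Equivalence}
We write $(X,v)\cong(X',v')$ if an orientation-preserving $G$-equivariant homeomorphism $X\to X'$ takes $v$ to $v'$. This preserves coherence and relative geometricity. An isotopy of $Y$ fixing $\partial Y$ lifts to $X$ and preserves every homology class. Hence, up to equivalence, a simple stabilization can be performed in any disc of $Y$, and equivalent pairs have equivalent simple stabilizations.

\section{Dual graphs and the self-intersection invariant}\label{s:mu}

Throughout this section, $C\le G$ is finite cyclic and $v$ is $C$-invariant.

\subsection{Dual graphs}
A \emph{labelled graph} is a connected oriented graph $\Theta$ with a $G$-action preserving edge orientations, whose edge set is the $G$-set $G/C$. It comes with an equivariant map $\ell$ from the set of components of $\partial X$ to its vertex set. Its group of $1$-chains is $P$. We write $A=H_1(\Theta)\subset P$ and $o=\ell(\tilde\Delta_0)$.

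The underlying graph has one of two forms. Either the vertex set is $G/L$ and the edge $gC$ runs from $gL$ to $gtL$, for some $t\in G$. Or the vertex set is $G/L\sqcup G/K$ and $gC$ runs from $gL$ to $gK$. In particular, there are only finitely many labelled graphs when $G$ is finite.

\begin{definition}[Dual graph]
We say that $\Theta$ is \emph{compatible} with $v$ if
\[
\partial\pair{u,v}=\ell(B')-\ell(B)
\]
for every arc $u$ from a component $B$ of $\partial X$ to a component $B'$. This implies $I_v\subset A$. If moreover $I_v=A$, then $\Theta$ is a \emph{dual graph} for $v$.
\end{definition}

Consider the subgroup
\[
\Gamma_\Theta=\{(a,g)\in P\rtimes G:\ \partial a=go-o\},
\]
an extension of $G$ by $A$. The next lemma is immediate from \eqref{e:ker}.

\begin{lemma}\label{l:image}
If $\Theta$ is compatible with $v$, then $\Phi_v(\pi)\subset\Gamma_\Theta$. Equality holds if and only if $\Theta$ is a dual graph for $v$.
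\end{lemma}

\subsection{The invariant}
Let $F=\pi_1(\Theta,o)$ and $F'=[F,F]$. Since $F$ is free, $F'/[F,F']\cong\ext A$, the exterior square over $\Z$. The isomorphism takes the commutator of two loops to the wedge of their classes. So each null-homologous loop $w$ in $\Theta$ has an \emph{area}, $\area(w)\in\ext A$. Area is invariant under free homotopy, additive and $G$-equivariant. We write $\ext(A)_G$ for the coinvariants of the diagonal action.

\begin{definition}[Model]
A \emph{model} for $v$ consists of disjoint discs $D_1,\dots,D_k$ in the interior of $Y$, where $k\ge0$, and an equivariant map
\[
h:X\setminus f^{-1}\Big(\bigcup\operatorname{int}D_i\Big)\to\Theta .
\]
We require that $h$ equal $\ell$ on $\partial X$ and take every arc $u$ to a path with $1$-chain $\pair{u,v}$.
\end{definition}

Let $\tilde D_i$ be a lift of $D_i$. Its boundary is null-homotopic in $X$, so $h(\partial\tilde D_i)$ is null-homologous in $\Theta$.

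\begin{proposition}\label{p:mu}
If $\Theta$ is compatible with $v$, then $v$ has a model with one disc. The element
\[
\mu_\Theta(v)=\sum_i\area\big(h(\partial\tilde D_i)\big)\in\ext(A)_G
\]
does not depend on the model or on the lifts.
\end{proposition}
\begin{proof}
Cut $Y$ into a polygon along disjoint properly embedded paths $\alpha_1,\dots,\alpha_r$. Fix a lift $\tilde\alpha_j$ of each, and let $D$ be a disc inside the polygon. The complement of $\operatorname{int}D$ deformation retracts onto $\partial Y\cup\bigcup\alpha_j$. Up to equivariant homotopy, a model with disc $D$ is therefore a choice, for each $j$, of a path $h(\tilde\alpha_j)$ with prescribed endpoints and with $1$-chain $\pair{\tilde\alpha_j,v}$. Such paths exist because $\Theta$ is connected and compatible with $v$.

Two choices of $h(\tilde\alpha_j)$ differ by a null-homologous loop $w$. The boundary of a lifted polygon traverses two translates of $\tilde\alpha_j$, in opposite directions. So changing the choice alters the area by $g\area(w)-g'\area(w)$ for some $g,g'\in G$, and this vanishes in the coinvariants. Changing the lift of a disc translates its area, which is also invisible in the coinvariants.

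Finally, take any model, enclose its discs in one larger disc, and restrict $h$. The sum is unchanged, by additivity. An isotopy of $Y$ then moves the larger disc to $D$.
\end{proof}

\begin{lemma}\label{l:stab}
\leavevmode
\begin{enumerate}
\item Let $X^+$ be a stabilization such that the image of $\pi_1(Z)$ fixes $o$. Then $\Theta$ is compatible with $v\in H_1(X)$ on $X$ if and only if it is so on $X^+$, and $\mu_\Theta(v)$ is the same on both.
\item Let $\Theta$ be compatible with $v$, and let $p,q\in A$. Then $\Theta$ is compatible with $v+\bar px+\bar qy$ on $X^{(1)}$, and
\[
\mu_\Theta(v+\bar px+\bar qy)=\mu_\Theta(v)+p\wedge q .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Every arc of $X^+$ is homotopic to a concatenation of arcs of $X$ and lifts of loops in $Z$. In (1), these lifts pair trivially with $v$ and join boundary components with equal labels. This gives the statement about compatibility. A model on $X$ extends by a locally constant map over $X^+\setminus X$, so $\mu_\Theta$ is unchanged.

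In (2), compatibility follows in the same way from \eqref{e:handle}. Remove one more disc from the handle, and extend the model by sending the lifts of $\xi$ and $\eta$ to loops of class $q$ and $-p$. The new disc contributes $q\wedge(-p)=p\wedge q$.
\end{proof}

\subsection{The rose: isotropy and parity}
The \emph{rose} is the labelled graph with one vertex. It has $A=P$ and is compatible with every $C$-invariant class. We write its invariant as $\mu(v)\in\ext(P)_G$. By Lemma \ref{l:stab}(1), no stabilization changes $\mu(v)$.

Represent $v_C$ by a multicurve in $X/C$ whose image in $Y$ is in general position, and let $\tilde\gamma$ be its preimage in $X$. Above the $i$th double point of the image, choose a point where $\tilde\gamma$ crosses a translate $g_i\tilde\gamma$ positively.

\begin{lemma}\label{l:cross}
We have $\mu(v)=\sum_i\zeta\wedge g_i\zeta$. In particular, $\mu$ vanishes on the class of an elevation of a simple closed curve, if $C$ is the stabilizer of that elevation.
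\end{lemma}
\begin{proof}
Remove a small disc around each double point. Send a collar of $g\tilde\gamma$ across the edge $gC$, and send everything else to the vertex. This is a model. The boundary of each lifted disc maps to a commutator of the two edges that correspond to the strands crossing in it.
\end{proof}

The group $G$ permutes the standard basis of $\ext P$ up to sign. Hence $\ext(P)_G$ has one cyclic summand, generated by $\zeta\wedge g\zeta$, for each unordered pair $\{CgC,Cg^{-1}C\}$ with $g\notin C$. The summand is $\Z$ if the two double cosets differ and $\Z/2$ if they agree. By \cite[Corollary 3.8]{Sal}, $\pair{v,v}=\sum_i\zeta(g_i-g_i^{-1})\zeta$. So $\mu(v)=0$ if and only if both of the following hold:
\begin{itemize}
\item $\pair{v,v}=0$;
\item each double coset $CgC=Cg^{-1}C\ne C$ contains $g_i$ for an even number of indices $i$.
\end{itemize}

\section{Necessary conditions}\label{s:nec}

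\begin{proposition}\label{p:nec}
Let $v\ne0$ be the class of an elevation $\tilde\gamma$ of a simple closed curve $\gamma\subset Y$. Then $v$ and $\tilde\gamma$ have the same stabilizer, and $v$ satisfies the conditions of Theorem \ref{A}.
\end{proposition}
\begin{proof}
The stabilizer $C$ of $\tilde\gamma$ is finite cyclic, and it fixes $v$. Suppose that $gv=v$ with $g\notin C$. Then $g\tilde\gamma-\tilde\gamma$ bounds a finite integer combination of regions of $X$ cut along $f^{-1}(\gamma)$. The regions that occur are compact and miss $\partial X$. So $\gamma$ separates $Y$, and these regions lie over the side $S$ not containing $\Delta_0$.

Each elevation of $\gamma$ borders exactly one region over $S$, always on the same side. Hence all boundary circles of the region bordering $\tilde\gamma$ have the same coefficient in $g\tilde\gamma-\tilde\gamma$, namely $-1$. That region therefore has boundary $\tilde\gamma$ alone, which contradicts $v\neq0$. So $C$ is the stabilizer of $v$.

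The circle $\tilde\gamma/C$ represents $v_C$, and its preimage in $X$ is connected. Thus $v$ is coherent.

Let $\Theta$ have a vertex for each region and an edge for each elevation, oriented by the sign of crossing. Label each component of $\partial X$ by the region containing it. The collapse map $h:X\to\Theta$ takes an arc $u$ to a path with chain $\pair{u,v}$. It is onto on $H_1$ because the regions are connected. So $\Theta$ is a dual graph and $h$ is a model with no discs, whence $\mu_\Theta(v)=0$.
\end{proof}

A simple stabilization does not change $I_v$. So Proposition \ref{p:nec} and Lemma \ref{l:stab}(1) prove the ``only if'' parts of Theorems \ref{A} and \ref{B}.

\begin{example}[Parity beyond involutions]\label{ex:parity}
Let $G=\Z/4=\pair t$ and $C=\{1,t^2\}$. Choose a cover $X_0\to Y_0$ and a nonseparating simple closed curve with monodromy $t^2$. Let $v_0$ be the class of one of its elevations. On $X=X_0^{(1)}$ put
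\[
v=v_0+\zeta x+\zeta ty .
\]
This class has stabilizer $C$ and is coherent, and $I_v=R\zeta$. Its evident representative has one crossing, in the double coset $\{t,t^{-1}\}$. So $\pair{v,v}=0$. Since this double coset contains no involution, the parity of $v$, as computed in \cite[Lemma 4.7]{Sal}, also vanishes. Thus $v$ meets all four conditions of \cite{Sal}.

However, $\mu(v)=\zeta\wedge t\zeta$ is the nonzero element of $\ext(P)_G\cong\Z/2$. By Proposition \ref{p:nec} and Lemma \ref{l:cross}, $v$ is not relatively geometric on any stabilization. The step of \cite{Sal} that fails here is Lemma 8.2.
\end{example}

\begin{example}[An obstruction invisible to the pairing]\label{ex:secondary}
Let $G=\Z^2=\pair{s,t}$, and let $X_0\to Y_0$ be a connected $G$-cover such that $Y_0$ has one boundary component. Put $a=s-1$, $b=t-1$ and $q=b(1+st^{-1})$. On $X_0^{(2)}$ consider
\[
v=\bar ax_1+\bar qy_1+\bar bx_2 .
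\]
Its stabilizer is trivial, and $I_v=J_v=\aug_G$. One checks that $\bar aq=\bar qa$. So $\pair{v,v}=0$, and $\mu(v)=0$ because $G$ is torsion-free.

Let $\Theta$ be a dual graph for $v$ on any stabilization. Lifts of loops in $Y_0$ pair trivially with $v$, so $G$ fixes $o$. Then $\Theta$ is compatible with the zero class, and Lemma \ref{l:stab} gives $\mu_\Theta(v)=a\wedge q$. This maps to $2\,a\wedge b\neq0$ in $\ext(\aug_G/\aug_G^2)\cong\Z$. So $v$ is never relatively geometric.
\end{example}

\section{Sliding tubes}\label{s:slide}

Choose $2k$ disjoint discs $D_1,D_1',\dots,D_k,D_k'$ in the interior of $Y$. Delete their interiors and glue $\partial D_i$ to $\partial D_i'$, so as to obtain an oriented surface $Y'$. We call the $k$ glued circles the \emph{seams}.

\begin{definition}[Tube extension]
A \emph{tube extension} of $(X,v)$ is a pair $(X',v')$ of the following kind. The $G$-cover $X'\to Y'$ is obtained from the restriction of $X$ by any equivariant gluing over the seams. The class $v'\in H_1(X')$ satisfies $\pair{u,v'}=\pair{u,v}$ for all arcs $u$ that avoid the preimages of the discs.
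\end{definition}

An isotopy of $Y$ moves the discs into a standard position in a collar of $\Delta_0$. Then $Y'$ is the surface $Y^{(k)}$, and the seams are the curves $\eta_i$. The loop $\xi_i$ runs from $*$ to $\partial D_i$, crosses the seam, and returns from $\partial D_i'$. The homomorphism $\Phi_{v'}$ restricts to $\Phi_v$ on $\pi$ and kills the $\eta_i$. We call the elements $\Phi_{v'}(\xi_i)\in R\rtimes G$ the \emph{weights}.

The weights determine the gluing. They also determine the pairing of $v'$ with every arc. So together with $(X,v)$ they determine $(X',v')$.

For $\alpha\in\pi$, drag $D_i$ around $\alpha$ by an isotopy of $Y$ that fixes $\partial Y$ and the other discs, and returns $D_i$ to itself pointwise. The end result induces a homeomorphism $\theta_\alpha$ of $Y'$ that fixes the seams. Modulo the normal closure of the $\eta_j$,
\begin{equation}\label{e:drag}
\theta_\alpha(\xi_i)\equiv\alpha\xi_i,\qquad \theta_\alpha(\xi_j)\equiv\xi_j\quad(j\ne i).
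\end{equation}

\begin{lemma}[Sliding]\label{l:slide}
Multiplying a weight on the left by an element of $\Phi_v(\pi)$ does not change the equivalence class of a tube extension. Consequently:
\begin{enumerate}
\item If $\Theta$ is a dual graph for $v$ and is compatible with $v'$, then $(X',v')\cong(X^{(k)},v)$.
\item If $p-p'\in I_v$, then $(X^{(1)},v+\bar py)\cong(X^{(1)},v+\bar p'y)$.
\item If $X^+$ is a stabilization by $k$ basic handles, then $(X^+,v)\cong(X^{(k)},v+\sum\bar p_iy_i)$ for some $p_i\in J_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pullback of $(X',v')$ by $\theta_\alpha$ is equivalent to $(X',v')$. It is again a tube extension of $(X,v)$, because the dragging isotopy lifts to $X$ and preserves $v$. By \eqref{e:drag}, its $i$th weight is $\Phi_v(\alpha)\Phi_{v'}(\xi_i)$, and its other weights are unchanged. This proves the first assertion.

The tube extension with weights $(p_i,1)$ is $(X^{(k)},v+\sum\bar p_iy_i)$, by \eqref{e:handle}. In (1), the weights lie in $\Gamma_\Theta=\Phi_v(\pi)$ by Lemma \ref{l:image}, so they can all be made trivial. Part (2) follows from \eqref{e:ker}. In (3), the weights are $(0,g_i)$. Multiply the $i$th by $\Phi_v(\alpha_i)$, where $\phi(\alpha_i)=g_i^{-1}$.
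\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

Let $v\neq0$ be coherent, with stabilizer $C$, and let $\Theta$ be a dual graph with $\mu_\Theta(v)=0$. We first add tubes so that a model extends over the whole cover, which represents the class by a multicurve. We then add more tubes to connect that multicurve. Lemma \ref{l:slide} turns all these tubes into trivially covered handles.

\subsection{From maps to multicurves}
Let $X'\to Y'$ be a $G$-cover of a compact surface, with $\partial X'=\partial X$. Let $h:X'\to\Theta$ be an equivariant map equal to $\ell$ on the boundary. As $G$ acts freely on $X'$, we can make $h$ equivariantly transverse to the midpoints of the edges.

The preimage of the set of midpoints descends to a closed $1$-manifold $\gamma_h\subset Y'$. The preimage $\tilde\gamma_h$ of the midpoint of the base edge $C$ is a principal $C$-bundle over $\gamma_h$, so it is compact. Orient it so that $(u,g\tilde\gamma_h)$ is the coefficient of the edge $gC$ in $h(u)$, and put $v_h=[\tilde\gamma_h]$. Then $\Theta$ is compatible with $v_h$, and $h$ is a model for $v_h$ with no discs.

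\subsection{Extending a model}

\begin{lemma}\label{l:extend}
Some tube extension of $(X,v)$ has the form $(X',v_h)$, with $h:X'\to\Theta$ as above.
\end{lemma}
\begin{proof}
Let $\hat\Gamma$ be the group of pairs $(\beta,g)$, where $g\in G$ and $\beta$ is a homotopy class of paths in $\Theta$ from $o$ to $go$. The product is $(\beta,g)(\beta',g')=(\beta\cdot g\beta',gg')$. This group is an extension of $G$ by $F$. Its conjugation action on $F'/[F,F']=\ext A$ is the diagonal action of $G$. Hence
\[
F'/[\hat\Gamma,F']=\ext(A)_G .
\]

Take a model $h$ with one disc $D$. After a homotopy, $w=h(\partial\tilde D)$ is based at $o$. Since $\mu_\Theta(v)=0$, we have $w\in[\hat\Gamma,F']$. The identity $[t,n]^{-1}=[t^{-1},tnt^{-1}]$ lets us write
\[
w=\prod_{i=1}^k[t_i,n_i],\qquad t_i=(\beta_i,g_i)\in\hat\Gamma,\quad n_i\in F' .
\]

Let $W$ be a surface of genus $k$ with one boundary component, represented by $\prod[\xi_i,\eta_i]$. Let $\tilde W\to W$ be the $G$-cover, possibly disconnected, with monodromy $\xi_i\mapsto g_i$ and $\eta_i\mapsto1$. Send the based lifts of $\xi_i$ and $\eta_i$ to $\beta_i$ and $n_i$. Since $W$ retracts onto the union of these loops, this extends to an equivariant map $\tilde W\to\Theta$. The based lift of $\partial W$ maps to $w$. So we can replace $D$ by $W$ and $f^{-1}(D)$ by $\tilde W$, and obtain a cover $X'\to Y'$ over which $h$ extends.

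It remains to see that $(X',v_h)$ is a tube extension with seams $\eta_i$. Cutting $W$ along these curves gives a planar surface $W_0$, which we identify with $D$ minus $2k$ discs. The group $\pi_1(W_0)$ is generated by conjugates of the $\eta_i$, so it maps into $F'$. Thus the cover is trivial over $W_0$, and $h$ takes every loop in a lift of $W_0$ to a null-homologous loop.

An arc $u$ that avoids the lifted seams can therefore be rerouted along the lifts of $\partial D$, without changing the chain $h(u)$ or the pairing $\pair{u,v}$. For the rerouted arc the two agree, because $h$ was a model. Hence $\pair{u,v_h}=\pair{u,v}$.
\end{proof}

By Lemma \ref{l:slide}(1), $(X',v_h)\cong(X^{(k)},v)$. Moreover $\Theta$ is a dual graph for $v_h$, since $A=I_v\subset I_{v_h}\subset A$. The multicurve $\gamma_h$ is nonempty because $v\neq0$.

\subsection{Connecting the components}
Suppose that $\gamma_h$ is disconnected. Choose two points of $\tilde\gamma_h$ lying over different components of $\gamma_h$. Around each, choose a small round disc with oriented coordinates $(s,t)$ in which $h(s,t)=s$. Here $s$ is a fixed coordinate on the base edge, centred at its midpoint. Take the two discs of equal radius, and small enough to embed disjointly in $Y'$.

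Delete the interiors of these discs and of all their translates. Glue the two boundary circles by $(s,t)\mapsto(s,-t)$, and extend the gluing equivariantly. The gluing reverses orientation and commutes with $h$. So we obtain an oriented $G$-cover $X''\to Y''$ with an equivariant map $h'':X''\to\Theta$.

The multicurve $\gamma_{h''}$ is obtained from $\gamma_h$ by forming the connected sum of two components. The pair $(X'',v_{h''})$ is a tube extension of $(X',v_h)$ and is compatible with $\Theta$. By Lemma \ref{l:slide}(1), it is equivalent to the genus one simple stabilization of $(X',v_h)$, and so to $(X^{(k+1)},v)$. As before, $\Theta$ is a dual graph for it.

Repeating this step, we reach a pair equivalent to $(X^{(n)},v)$, for some $n$, in which the multicurve is a single simple closed curve $\gamma$. The class is represented by a principal $C$-bundle over $\gamma$ with monodromy $\kappa(v)$. By coherence this bundle is connected, so it is an elevation of $\gamma$. Thus $v$ is relatively geometric on $X^{(n)}$. \qed

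\begin{corollary}[Arbitrary stabilizations]\label{cor:all}
Fix a full stabilization $X^+$. A nonzero class $v\in H_1(X)$ is relatively geometric on some stabilization of $X$ if and only if it satisfies the conditions of Theorem \ref{A} on $X^+$.

On $X^+$, a dual graph for $v$ is either the rose, or has vertex set $\{o\}\sqcup G/K$ with the edge $gC$ joining $o$ and $gK$. In the second case
\[
K=\{k\in G:(k-1)\zeta\in J_v\},
\]
so the graph is determined by $v$ up to reversing all edges.
\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{A}. On any full stabilization, lifts of loops in $Z$ pair trivially with $v$ and join $\tilde\Delta_0$ to all its translates. So $G$ fixes the vertex $o$ of any dual graph, and the graph has one of the two stated forms. In the second, Lemma \ref{l:full} gives $J_v=\ker(\Z[G/C]\to\Z[G/K])$, which determines $K$.

Suppose that $v$ is relatively geometric on the stabilization by some $Z'$. Then it is relatively geometric on the stabilization by $Z\#Z'$, which is full. Proposition \ref{p:nec} gives a dual graph there with $\mu_\Theta(v)=0$. By Lemmas \ref{l:full} and \ref{l:stab}(1), this graph has the same properties on $X^+$.
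\end{proof}

\section{Destabilization: proof of Theorem \ref{B}}\label{s:B}

In this section $G$ is finite. Call a one-holed torus $T$ in the interior of $Y$ \emph{removable} for $(X,v)$ if the cover is trivial over $T$ and $v$ has zero intersection with every cycle in $f^{-1}(T)$. Replacing $T$ by a disc gives a pair $(X_T,v)$ whose genus one simple stabilization is equivalent to $(X,v)$. Removability, and the equivalence class of $(X_T,v)$, depend only on the isotopy class of $T$.

\begin{lemma}\label{l:disjoint}
If $T$ and $T'$ are disjoint and removable, then $(X_T,v)\cong(X_{T'},v)$.
\end{lemma}
\begin{proof}
Each is a genus one simple stabilization of the pair obtained by removing both tori.
\end{proof}

The first part of the next lemma is the argument of Dunfield and Thurston \cite[Section 6]{DT}.

\begin{lemma}\label{l:find}
Let $S\subset Y$ be a connected subsurface of genus $m$.
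\begin{enumerate}
\item If $m\ge|G|$, then $S$ contains a one-holed torus over which the cover is trivial.
\item If $m\ge2|G|$, then $S$ contains a removable one-holed torus.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a maximal family $b_1,\dots,b_k$ of disjoint simple closed curves in $S$ that have trivial monodromy and connected complement. Extend it to a geometric symplectic system $a_1,b_1,\dots,a_m,b_m$. Orient the $a_i$ and join them to a basepoint in the standard way. Then each product $a_ia_{i+1}\cdots a_j$ is freely homotopic to a simple closed curve that meets each of $b_i,\dots,b_j$ once and misses the other $b_l$.

Two of the $m+1$ products $a_1\cdots a_j$, for $0\le j\le m$, have the same monodromy. So some curve $a_i\cdots a_j$ has trivial monodromy. If $i>k$, it could be added to the family, contrary to maximality. So $i\le k$, and a regular neighbourhood of its union with $b_i$ is the required torus.

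(2) Applying (1) repeatedly gives $|G|+1$ disjoint trivially covered tori in $S$. Join them by bands into a subsurface $S'$ of genus $|G|+1$ with one boundary component. The cover is trivial over $S'$. Intersecting with $v$ on the $|G|$ lifts of $S'$ defines $|G|$ linear functionals on the symplectic lattice $H_1(S')$.

Any functional on a symplectic lattice vanishes on the orthogonal complement of some hyperbolic plane. By induction, our functionals vanish on a common hyperbolic plane. The mapping class group of $S'$ surjects onto the symplectic group, so this plane is the homology of a one-holed torus in $S'$. That torus is removable.
\end{proof}

We use the following case of \cite[Theorem D]{Put}. Let $m\ge1$, and consider a compact connected oriented surface of genus at least $2m+1$. Any two of its subsurfaces of genus $m$ with one boundary component are joined by a finite sequence of such subsurfaces, in which consecutive terms are disjoint up to isotopy.

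\begin{proposition}[Cancellation]\label{p:cancel}
Suppose that $Y$ has genus at least $4|G|+1$. Then $(X_T,v)\cong(X_{T'},v)$ for any two removable tori $T,T'$.
\end{proposition}
\begin{proof}
Choose subsurfaces $S,S'$ of genus $2|G|$ with one boundary component, disjoint from $T$ and from $T'$ respectively. Join them by a sequence $S=S_0,\dots,S_k=S'$ as in Putman's theorem. By Lemma \ref{l:find}(2), each $S_i$ contains a removable torus $T_i$. Consecutive terms of the sequence $T,T_0,\dots,T_k,T'$ are disjoint up to isotopy. Apply Lemma \ref{l:disjoint} along it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $v$ satisfies the conditions. By Theorem \ref{A}, there is a least $n\ge0$ such that $v$ is represented by an elevation of a simple closed curve $\gamma\subset Y^{(n)}$. Assume that $n\ge1$, so that $Y^{(n)}$ has genus at least $4|G|+1$.

The last handle $T$ is removable, and removing it gives $(X^{(n-1)},v)$. Some component of $Y^{(n)}\setminus\gamma$ has genus at least $|G|$. By Lemma \ref{l:find}(1), it contains a trivially covered torus $T'$. This torus misses $\gamma$, so it is removable, and $v$ is still relatively geometric after its removal. By Proposition \ref{p:cancel}, $v$ is then relatively geometric on $X^{(n-1)}$. This contradicts the choice of $n$, so $n=0$.
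\end{proof}

\section{Nonseparating curves: proof of Theorem \ref{C}}\label{s:C}

\subsection{Preparatory lemmas}
Let $R_0\subset R$ be the additive subgroup generated by $1$ and the elements $g+g^{-1}$. It contains $r+\bar r$ and $\bar rr$ for all $r\in R$, and its elements are fixed by the involution.

\begin{lemma}\label{l:wedge}
If $q\in P$ and $\zeta\wedge q=0$ in $\ext(P)_G$, then $q\in R_0\zeta$.
\end{lemma}
\begin{proof}
Define $\Psi:P\times P\to P/R_0\zeta$ by $\Psi(r\zeta,s\zeta)=\bar rs\zeta$. This depends on $s$ only through $s\zeta$. Since $\bar rs\zeta\equiv-\bar sr\zeta$ modulo $R_0\zeta$, it also depends on $r$ only through $r\zeta$. The map $\Psi$ is biadditive, alternating and $G$-invariant, so it factors through $\ext(P)_G$. It sends $\zeta\wedge q$ to the class of $q$.
\end{proof}

\begin{lemma}\label{l:twist}
For each $\lambda\in R_0$, the map $\tau_\lambda(u)=u+\pair{u,y}\lambda y$ on $H_1(X^{(1)})$ is induced by an orientation-preserving equivariant homeomorphism.
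\end{lemma}
\begin{proof}
Consider a simple closed curve with trivial monodromy, and let $z$ be the class of one of its elevations. A Dehn twist about the curve, in the appropriate direction, lifts to an equivariant homeomorphism acting by $u\mapsto u+\pair{u,z}z$. The curve $\eta$ gives $\tau_1$.

Given $g\in G$, choose $\alpha\in\pi$ with $\phi(\alpha)=g$. By \eqref{e:drag}, $\theta_\alpha(\xi)$ is a simple closed curve with monodromy $g$ that meets $\eta$ once. The boundary of a regular neighbourhood of $\theta_\alpha(\xi)\cup\eta$ is the band sum of the two sides of $\eta$ along this curve. It has trivial monodromy and an elevation of class $\pm(1-g)y$. It therefore gives $\tau_\lambda$ for $\lambda=2-g-g^{-1}$. Finally, $\tau_\lambda\tau_{\lambda'}=\tau_{\lambda+\lambda'}$ because $\pair{y,y}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{C}(1)}
Since $\zeta\in I_v$, Lemma \ref{l:slide}(2) gives $(X^{(1)},v)\cong(X^{(1)},v+\zeta y)$. A homeomorphism supported in the handle takes $y$ to $x$. So it suffices to realize $v+\zeta x$.

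Choose $\alpha\in\phi^{-1}(C)=\pi_1(X/C)$ representing $v_C$, and put $\gamma=\theta_\alpha(\xi)$. This is a nonseparating simple closed curve. By \eqref{e:drag}, it represents $\alpha\xi$ modulo conjugates of $\eta$. Its monodromy is thus $\kappa(v)$, which generates $C$. Its based lift to $X^{(1)}/C$ is closed, and is homologous to the sum of $v_C$, the image of $x$, and a combination of lifts of $\eta$.

The preimage of this lift in $X^{(1)}$ is a single elevation with stabilizer $C$. Its class is
\[
w=v+\zeta x+\bar qy\qquad\text{for some }q\in P .
\]
By Lemmas \ref{l:cross} and \ref{l:stab}(2),
\[
0=\mu(w)=\mu(v)+\zeta\wedge q=\zeta\wedge q .
\]
Lemma \ref{l:wedge} gives $q=\lambda\zeta$ with $\lambda\in R_0$, so $\bar q=\zeta\lambda$. As $\pair{w,y}=\zeta$, we get $\tau_{-\lambda}(w)=v+\zeta x$. By Lemma \ref{l:twist}, this class is represented by an elevation of a nonseparating simple closed curve. \qed

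\subsection{Proof of Theorem \ref{C}(2)}
Suppose that, on some stabilization, $v$ is the class of an elevation of a nonseparating curve $\gamma$. Then $v\neq0$. It is coherent and has $\mu(v)=0$, by Proposition \ref{p:nec} and Lemma \ref{l:cross}. A based loop that crosses $\gamma$ once has a lift whose pairing with $v$ is $\pm g\zeta$ for some $g$. So $J_v=P$. None of these three conditions is affected by stabilization, so they hold on $X$.

Conversely, let $X^+$ be a full stabilization of genus $\gen(G)$. By Lemma \ref{l:full}, every class satisfying the three conditions has $I_v=P$ on $X^+$. By part (1), all these classes are realized on $(X^+)^{(1)}$. \qed

\subsection{Proof of Theorem \ref{C}(3)}
For finite $G$, the ring $R$ is finitely generated as a $\Z$-module, so it has stable rank at most two \cite[Theorem 11.1]{Bass}. This means that if $Rr_1+Rr_2+Rr=R$, then $R(r_1+s_1r)+R(r_2+s_2r)=R$ for some $s_1,s_2\in R$.

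Let $k=\max(d(G),3)$, and let $X^+$ be the stabilization by basic handles for generators $g_1,\dots,g_k$ of $G$. Let $v$ be as in part (2). By Lemmas \ref{l:slide}(3) and \ref{l:full},
\[
(X^+,v)\cong\Big(X^{(k)},\,v+\sum_i\bar p_iy_i\Big),\qquad p_i\in P,\qquad I_v+\sum_iRp_i=P .
\]
Apply Lemma \ref{l:slide}(2) with all handles but the $i$th regarded as part of $X$. It shows that we may add to $p_i$ any element of $I_v+\sum_{j\ne i}Rp_j$.

Write $p_i=r_i\zeta$. Choose $t_1,t_2\in R$ such that $r=1-t_1r_1-t_2r_2$ satisfies $r\zeta\in I_v+\sum_{j\ge3}Rp_j$. Take $s_1,s_2$ as above, and replace $p_i$ by $p_i+s_ir\zeta$ for $i=1,2$. Now $Rp_1+Rp_2=P$. Since $k\ge3$, we can then replace $p_k$ by $0$.

The resulting class $w=v+\sum_{i<k}\bar p_iy_i$ lies in $H_1(X^{(k-1)})$ and has $I_w=P$. It is coherent with stabilizer $C$, and $\mu(w)=\mu(v)=0$ by Lemma \ref{l:stab}(2). By part (1), it is relatively geometric on $X^{(k)}$. \qed

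\section{Sharpness: proof of Theorem \ref{D}}\label{s:D}

In each example, $X_0\to Y_0$ is a connected $G$-cover and $Y_0$ has one boundary component. Let $\delta\in H_1(X_0)$ be the class of $\tilde\Delta_0$, oriented so that $\pair{\tilde\alpha,\delta}=\phi(\alpha)-1$ for $\alpha\in\pi_1(Y_0)$.

\subsection{Proof of Theorem \ref{D}(1)}
Let $G=\pair t\cong\Z$. Let $Y_0$ be a one-holed torus with monodromy $(t,1)$, and let $X=X_0^{(1)}$. The subring of $R$ fixed by the involution is the polynomial ring $S=\Z[t+t^{-1}]$. The subgroup $U\le\SL_2(S)$ generated by all unipotent matrices is proper \cite{GMV,KM}. Choose $M\in\SL_2(S)\setminus U$, with first column $(a,c)$, and put $v=ax+cy$. This class has trivial stabilizer, $I_v=R$ and $\pair{v,v}=0$. As $G$ is torsion-free, $\mu(v)=0$.

Suppose that $v$ is the class of an elevation of a simple closed curve $\gamma$. Cap off the boundary to get a cover $\hat X$ of the closed surface of genus two. The class $[\gamma]=f_*v$ is a primitive combination of $[\xi]$ and $[\eta]$. So a product of twists about $\xi$ and $\eta$ takes $\xi$ to a curve homologous to $\gamma$. Homologous nonseparating curves differ by an element of the Torelli group \cite{Joh}, and in genus two that group is generated by separating twists \cite{Pow}. Hence $\gamma$ is the image of $\xi$ under a product of twists about curves with trivial monodromy.

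The quotient of $H_1(\hat X)$ by the radical of the pairing is $Rx\oplus Ry$. Each of our twists has a lift that acts on it by $u\mapsto u\pm\pair{u,z}z$, where $z=rx+sy$ and $\pair{z,z}=r\bar s-s\bar r=0$. This map is unipotent. Its matrix entries are integer combinations of $1$, $r\bar r$, $s\bar s$ and $r\bar s$, all of which lie in $S$. So $t^kv=M'x$ for some $M'\in U$ and $k\in\Z$.

Both $v$ and $M'x$ have coordinates in $S$, so $k=0$. Then $M'^{-1}M$ fixes $x$ and is unipotent. This gives $M\in U$, a contradiction. \qed

\subsection{Proof of Theorem \ref{D}(2)}
Let $G$ be finite. Choose a prime $m$ not dividing $|G|$, and put $\nu=\sum_{g\in G}g$. On $X=X_0^{(2)}$ consider
\[
v=\delta+mx_1+\nu x_2 .
\]
Its stabilizer is trivial, and $\mu(v)=0$ by Lemmas \ref{l:cross} and \ref{l:stab}(2). Also $J_v=\aug_G+Rm+R\nu=R$, because the augmentations of $m$ and $\nu$ are coprime. So $v$ is as in Theorem \ref{C}(2).

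Let $X^+$ be a stabilization of genus less than $\gen(G)$. The image $K$ of $\pi_1(Z)$ is a proper subgroup of $G$. Consider the cocycle $\alpha\mapsto\pair{\tilde\alpha,v}-(\phi(\alpha)-1)$ on $\pi_1(Y^+)$. It vanishes on $\pi_1(Y_0)$. It takes values in $Rm+R\nu$ on the two handles, and in $\aug_K$ on the loops of $Z$. By \eqref{e:ker}, on $X^+$ we therefore have
\[
Rm\subset I_v\subset Rm+R\nu+\aug_K .
\]
The quotient of $R$ by the last ideal is $\F_m[G/K]$ modulo constants, which is nonzero. So $R/I_v$ is finite and nonzero. If $v$ had a dual graph on $X^+$, then $R/I_v$ would embed in its group of $0$-chains, which is torsion-free. By Proposition \ref{p:nec}, $v$ is not relatively geometric on $X^+$.

For the last assertion, let $G$ be the free $d$-generator group of exponent $3$ and nilpotency class at most $2$. Its abelianization is $V=\F_3^d$, and its commutator subgroup is $\ext V$. A surjection onto $G$ from the surface group of genus $k$ gives a spanning set $a_1,b_1,\dots,a_k,b_k$ of $V$ with $\sum a_i\wedge b_i=0$. So $V^*$ embeds as an isotropic subspace in the first cohomology of the surface with $\F_3$ coefficients. Hence $k\ge d$. \qed

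\subsection{Proof of Theorem \ref{D}(3)}
Let $\Sigma$ be the closed surface of genus two and let $G=\pi_1(\Sigma)$. Let $Y_0$ be $\Sigma$ minus a disc, with the tautological $G$-cover. Let $\Theta$ have two $G$-fixed vertices, joined by edges indexed by $G$, and label all boundary components by the same vertex. Then $A=\aug_G$, and $\Theta$ is compatible with $n\delta$ for each $n\ge1$.

Put $p_i=g_i-1$, where $g_1,\dots,g_4$ are the standard generators of $G$. These elements generate $A$ as a left ideal, and $rp\wedge q=p\wedge\bar rq$ in $\ext(A)_G$. So we can choose $q_i\in A$ with $\sum p_i\wedge q_i=-\mu_\Theta(n\delta)$. On $X=X_0^{(4)}$ put
\[
v_n=n\delta+\sum_{i=1}^4(\bar p_ix_i+\bar q_iy_i).
\]
This class is nonzero and has trivial stabilizer, since $G$ is torsion-free. By \eqref{e:handle} and Lemma \ref{l:stab}(2), $\Theta$ is a dual graph for it and $\mu_\Theta(v_n)=0$. By Theorem \ref{A}, $v_n$ is relatively geometric on a simple stabilization.

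Now suppose that $v_n$ is represented by an elevation of a simple closed curve $\gamma$ on a stabilization $Y^+$. Then $\gamma$ has trivial monodromy, and $[\gamma]=f_*v_n=0$. As $Y^+$ has one boundary component, $\gamma$ bounds a subsurface, say of genus $k$.

Write $\pi^+=\pi_1(Y^+)$ and $N=\ker(\pi^+\to G)$. By Hopf's formula, $H_1(X^+)_G=N/[\pi^+,N]$ contains $H_2(G)$. An element of $N$ that is a product of $k$ commutators represents the image of the fundamental class of the corresponding closed surface of genus $k$. In particular, $\delta$ represents $\pm[\Sigma]$. The $p_i$ and $q_i$ have augmentation zero, so $v_n$ represents $\pm n[\Sigma]$.

Capping off the subsurface bounded by $\gamma$ thus gives a map of degree $\pm n$ from the closed surface of genus $k$ to $\Sigma$. Kneser's inequality \cite{Kne} gives $2k-2\ge2n$. So $Y^+$ has genus at least $n+1$, and no stabilization realizes all the $v_n$. In particular, each $X^{(j)}$ carries a class that satisfies the conditions of Theorem \ref{A} but is not relatively geometric. \qed

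\begin{thebibliography}{GMV94}

\bibitem[Bas64]{Bass}
H.~Bass. $K$-theory and stable algebra. \emph{Publ. Math. IH\'ES}, 22:5--60, 1964.

\bibitem[DT06]{DT}
N.~Dunfield and W.~Thurston. Finite covers of random 3-manifolds. \emph{Invent. Math.}, 166:457--521, 2006.

\bibitem[FH16]{FH}
B.~Farb and S.~Hensel. Finite covers of graphs, their primitive homology, and representation theory. \emph{New York J. Math.}, 22:1365--1391, 2016.

\bibitem[GMV94]{GMV}
F.~Grunewald, J.~Mennicke, and L.~Vaserstein. On the groups $\SL_2(\Z[x])$ and $\SL_2(k[x,y])$. \emph{Israel J. Math.}, 86:157--193, 1994.

\bibitem[Joh80]{Joh}
D.~Johnson. Conjugacy relations in subgroups of the mapping class group and a group-theoretic description of the Rochlin invariant. \emph{Math. Ann.}, 249:243--263, 1980.

\bibitem[Klu23]{Klu}
A.~Klukowski. Simple closed curves, non-kernel homology and Magnus embedding. arXiv:2304.13196, 2023.

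\bibitem[Kne30]{Kne}
H.~Kneser. Die kleinste Bedeckungszahl innerhalb einer Klasse von Fl\"achenabbildungen. \emph{Math. Ann.}, 103:347--358, 1930.

\bibitem[KM97]{KM}
S.~Krsti\'c and J.~McCool. Free quotients of $\SL_2(R[x])$. \emph{Proc. Amer. Math. Soc.}, 125:1585--1588, 1997.

\bibitem[KS16]{KS}
T.~Koberda and R.~Santharoubane. Quotients of surface groups and homology of finite covers via quantum representations. \emph{Invent. Math.}, 206:269--292, 2016.

\bibitem[Liv85]{Liv}
C.~Livingston. Stabilizing surface symmetries. \emph{Michigan Math. J.}, 32:249--255, 1985.

\bibitem[MP78]{MePa}
W.~Meeks and J.~Patrusky. Representing homology classes by embedded circles on a compact surface. \emph{Illinois J. Math.}, 22:262--269, 1978.

\bibitem[MP19]{MP}
J.~Malestein and A.~Putman. Simple closed curves, finite covers of surfaces, and power subgroups of $\mathrm{Out}(F_n)$. \emph{Duke Math. J.}, 168:2701--2726, 2019.

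\bibitem[Pow78]{Pow}
J.~Powell. Two theorems on the mapping class group of a surface. \emph{Proc. Amer. Math. Soc.}, 68:347--350, 1978.

\bibitem[Put23]{Put}
A.~Putman. Partial Torelli groups and homological stability. \emph{Algebr. Geom. Topol.}, 23, 2023. arXiv:1901.06624.

\bibitem[Sal21]{Sal}
N.~Salter. Simple closed curves in stable covers of surfaces. arXiv:2109.13310, 2021. Statements and numbering refer to the September 2021 version.

\bibitem[Wal70]{Wall}
C.~T.~C. Wall. \emph{Surgery on compact manifolds}. Academic Press, 1970.

\end{thebibliography}

\end{document}
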